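# Small Reidemeister sequences via Seifert circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the size of the diagrams which are needed to untangle the unknot.

Let $D$ be a diagram of the trivial knot with $n\ge 1$ crossings and $s$ Seifert circles. We show that $D$ can be turned into a circle by Reidemeister moves through diagrams with at most $160\,sn$ crossings. A similar bound holds for splitting a split link, and for simplifying diagrams of torus knots and of the figure-eight knot.

The best bounds known so far are quadratic in $n$. The new bound is linear for closed braids with a fixed number of strands, and it is $o(n^2)$ whenever $s=o(n)$. It gives no improvement when $s$ is proportional to $n$.

The proof uses a version of Yamada's theorem of linear size: $D$ can be converted into a rectangular diagram with $n+2s$ rows whose associated closed braid has $s$ strands.

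**Contents**

1. Introduction
2. Basic notions: Seifert curves, passes and rectangular diagrams
3. Main results
4. Proofs

## 1 Introduction

Diagrams are drawn in the plane and are considered up to planar isotopy. Links are oriented whenever Seifert circles are mentioned. For a link with several components any orientation may be used.

A diagram of the trivial knot with $n$ crossings can be turned into a circle by Reidemeister moves, but in general it has to become larger first. How much larger? Choose an untangling sequence whose largest diagram has as few crossings as possible, and divide this number by $n$. Kauffman and Lambropoulou [KL] call the quotient the *recalcitrance* of the diagram. It is an open problem whether the recalcitrance is bounded, that is, whether linearly many crossings always suffice.

The work of Hass and Lagarias [HL] gave an exponential bound for the number of crossings. Dynnikov [D] reduced it to $2(n+1)^2$, see also [HK]. Lackenby [L] showed that quadratically many crossings suffice even if the number of moves is required to be polynomial.

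On the other side, there are diagrams of the unknot which need three extra crossings [B+], and diagrams which stay hard when crossing-reducing pass moves are allowed [HeL]. For split links, a number of extra crossings of order $\sqrt n$ can be necessary [LMS].

As far as we know, the quadratic bound has not been improved even for closed braids with four strands. Birman and Menasco [BM] proved that a closed braid representing the unknot can be simplified without increasing the number of strands, but their theorem does not control the length of the braid words.

In this paper we prove the linear bound for closed braids with any fixed number of strands. More generally, we show that the recalcitrance of a diagram with $s$ Seifert circles is at most $160s$.

Where does the square in Dynnikov's bound come from? His theorem simplifies a rectangular diagram without ever increasing the number $N$ of its rows. However, each row can cross almost all columns, so a diagram with few crossings may be replaced along the way by one with about $N^2$ crossings.

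We draw the same rectangular diagrams differently. Each of them determines a closed braid, in which every row becomes one strand passing under some of the others. If this braid has $w$ strands then it has at most $(w-1)N$ crossings. Dynnikov's moves increase neither $N$ nor $w$. So it is enough to start with a rectangular diagram for which both numbers are small.

The usual constructions do not provide one. Replacing each crossing separately by a piece of a grid gives $N=O(n)$, but $w$ may be of order $n$ too. The algorithms of Yamada [Y] and Vogel [V] give $w=s$, but they may add a number of crossings of order $s^2$.

We obtain $N=n+2s$ and $w=s$ simultaneously. We sweep the diagram from below, cut each Seifert circle exactly once, and turn each crossing into exactly one row. An argument with the Alexander numbering shows that the sweep never gets stuck.

It remains to pass from one closed braid to the next by Reidemeister moves. Each step is a composition of pass moves, and a pass move can be carried out at the cost of a constant factor in the number of crossings.

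Two remarks delimit what is proved here.

**Remark 1.** We do not settle the problem for all diagrams. A knot diagram can have as many as $n+1$ Seifert circles, and for $s$ proportional to $n$ we only recover a quadratic bound, with a worse constant than Dynnikov's. We also give no bound for the number of moves.

**Remark 2.** The closed braid of a rectangular diagram goes back to Cromwell [C]. Its behaviour under the elementary moves is known, see [D], [MM], [NT]. In particular, Lemma 4 below is not new, and we prove it only for completeness. To our knowledge, Theorem 1 and the resulting bounds for the number of crossings are new.

## 2 Basic notions: Seifert curves, passes and rectangular diagrams

Two diagrams are called *$M$-equivalent* if they are joined by Reidemeister moves through diagrams with at most $M$ crossings.

### 2.1 Seifert curves of tangles

A *tangle* is an oriented diagram in a closed upper half-plane which is transverse to the boundary line. An endpoint is an *entry* if the tangle runs upwards there, and an *exit* otherwise. The crossings cut the tangle into *edges*, and the components of its complement are its *regions*.

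Smoothing all crossings according to the orientation gives the *Seifert curves*. Each of them is either closed or an arc from an entry to an exit. Each edge lies on exactly one Seifert curve.

We consider a tangle also as a directed graph whose vertices are the crossings and the endpoints. The following is a standard use of the Alexander numbering.

**Lemma 1.** *A tangle without closed Seifert curves contains no directed cycle.*

*Proof.* Number the regions by integers so that the number on the left of each edge exceeds the number on its right by one. Suppose that there is a directed cycle, and choose a simple one, $Z$. Assume that $Z$ runs counterclockwise. In the other case interchange left and right, and take a smallest number below.

Let $Q$ be a region inside $Z$ with the largest number. Every edge in the boundary of $Q$ has $Q$ on its left. For the edges of $Z$ this follows from the orientation of $Z$, and for the other edges it follows from the choice of $Q$.

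Hence each corner of $Q$ lies between an incoming and an outgoing edge. Such corners are exactly those which the Seifert curves follow. Consequently, each boundary component of $Q$ is a closed Seifert curve, a contradiction. $\Box$

### 2.2 Pass moves

**Definition 1.** Let $\gamma$ be a simple arc of a diagram which passes over at all of its crossings. Let $\gamma'$ be an arc in general position with the same endpoints, such that $\gamma\cup\gamma'$ is a simple closed curve. A *pass move* replaces $\gamma$ by $\gamma'$, drawn over the rest of the diagram. The same operation with "under" in place of "over" is also called a pass move.

**Lemma 2.** *Let $D$ and $D'$ be diagrams of a link with $\mu$ components which differ by a pass move. If both have at most $M$ crossings, then they are $(13M+6\mu+6)$-equivalent.*

*Proof.* Let $p,q$ be the endpoints of $\gamma$, and let $\Omega$ be the disc bounded by $\gamma\cup\gamma'$. Let $E$ be the common part of the two diagrams, and let $c$ be its number of crossings. We consider $E\cap\Omega$ as a graph $\Gamma$ with the following vertices:

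- at most $c$ crossings, of valence four;
- at most $2(M-c)$ points at which $E$ crosses $\gamma$ or $\gamma'$, and possibly $p$ and $q$, of valence one;
- one point, of valence two, on each of the at most $\mu$ closed curves without crossings.

Thus $\Gamma$ has at most $c+M+\mu+1\le 2M+\mu+1$ edges.

Cut each edge into three pieces, and choose a triangulation of $\Omega$ in which each piece is an edge and $p,q$ are vertices. By Tutte's theorem ([T], see also [Fl]), a triangulated disc can be drawn with straight edges and with its boundary vertices on a circle. So we can identify $\Omega$ with a round disc in such a way that all pieces are straight segments in general position.

Now move $\gamma$ to $\gamma'$ through the circular arcs from $p$ to $q$, keeping it over (respectively under) $E$. The diagram changes by Reidemeister moves. A circular arc meets each piece at most twice. Hence there are never more than $c+6(2M+\mu+1)\le 13M+6\mu+6$ crossings. $\Box$

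### 2.3 Rectangular diagrams and monotonic simplification

A *rectangular diagram of size $N$* consists of $N$ horizontal segments, the *rows*, and $N$ vertical segments, the *columns*. No two of them are collinear, each row joins the ends of two columns, and the columns pass over the rows. The diagram is determined by its $2N$ *corners*. We write $(r,c)$ for the position in row $r$ and column $c$.

**Definition 2.** The *elementary moves* are the following.

(a) *Cyclic permutation.* The top row is moved to the bottom, or the rightmost column is moved to the far left, or conversely.

(b) *Exchange.* Two consecutive rows are interchanged, provided that their ends lie in four different columns and the two pairs of ends do not interleave. The same is allowed for columns.

(c) *Destabilization.* Let $r,r'$ be consecutive rows and $c,c'$ consecutive columns. If $(r,c)$, $(r,c')$, $(r',c)$ are corners and $(r',c')$ is not, then these three corners are replaced by $(r',c')$. The row $r$ and the column $c$ disappear.

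No elementary move increases the size.

**Theorem (Dynnikov [D]).** *A rectangular diagram of the trivial knot can be transformed by elementary moves into the diagram of size two. A rectangular diagram of a split link can be transformed by elementary moves into a diagram in which, for some $i$ with $1\le i<N$, no row joins one of the first $i$ columns to one of the others.*

**Remark 3.** Some authors also allow two consecutive rows which meet a common column to be interchanged or merged, and likewise for columns. This makes no difference to the theorem.

If the two rows meet two common columns, then interchanging them does not change the unoriented diagram. If they meet exactly one, then this column can be moved by exchanges of type (b) until it is next to another column of one of the two rows. A move (c) then becomes possible, and one concludes by induction on the size.

### 2.4 Round drawings and the winding number

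Let $R$ be an oriented rectangular diagram of size $N$. We assign to the $j$-th row the ray of angle $2\pi j/N$, and to the $i$-th column the circle of radius $i$. The open sectors between cyclically consecutive rays are the *gaps*.

Each row is drawn on its ray, as the segment between the circles of its two columns. Each column is drawn on its circle, as one of the two arcs between the rays of its two rows. The arcs pass over the segments. We call the result a *round drawing* of $R$.

Changing the choice of the arc for one column is called a *flip*. A flip is a pass move. If all chosen arcs avoid the gap between the $N$-th and the first ray, then the round drawing is $R$ itself, up to planar isotopy.

**Definition 3.** The *forward arc* of a column is the arc which runs counterclockwise from the ray where the column begins to the ray where it ends. The round drawing which uses all forward arcs is denoted by $B(R)$. The *winding number* $w(R)$ is the number of columns of $R$ which point downwards.

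**Lemma 3.** *Each gap is crossed by exactly $w(R)$ forward arcs. The diagram $B(R)$ is a closed braid with $w(R)$ strands, and each of its rows passes under at most $w(R)-1$ arcs.*

*Proof.* At the ray of a row exactly one forward arc ends and exactly one begins. So all gaps are crossed by the same number of forward arcs. The forward arc of a column crosses the gap between the $N$-th and the first ray if and only if the column points downwards. This proves the first statement.

It follows that exactly $w(R)-1$ arcs continue across the ray of a row. After a slight tilt of the rows the whole diagram runs counterclockwise, so it is a closed braid. $\Box$

## 3 Main results

In this section $D$ is an oriented link diagram with $n$ crossings and $s$ Seifert circles, and

$$N=n+2s .$$

### 3.1 A rectangular diagram from the Seifert circles

**Theorem 1.** *The diagram $D$ can be transformed into a rectangular diagram $R$ of size $N$ and winding number $s$ by pass moves, through diagrams with at most $2sN$ crossings.*

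In particular, the link is the closure of an $s$-strand braid which is a product of $n+2s$ factors, each consisting of one strand passing under a (possibly empty) block of consecutive strands. This refines Yamada's theorem [Y] that the link has a closed braid representative with $s$ strands.

### 3.2 Monotonic simplification with few crossings

**Theorem 2.** *Let $R$ be as in Theorem 1, and let $R'$ be obtained from $R$ by any sequence of elementary moves. Then $B(R')$ is a closed braid with at most $s$ strands and at most $(s-1)N$ crossings, and $D$ is $32sN$-equivalent to $B(R')$.*

**Theorem 3.** *If $D$ represents the trivial knot, then it can be transformed into the diagram without crossings by Reidemeister moves through diagrams with at most*

$$32\,s\,(n+2s)$$

*crossings. If $D$ represents a split link, then it can be transformed into a disconnected diagram with the same bound.*

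### 3.3 Examples and applications

**Corollary 1.** *A diagram of the trivial knot with $n\ge1$ crossings and $s$ Seifert circles has recalcitrance at most $160s$.*

*Proof.* The Seifert graph of a knot diagram is connected. Hence $s\le n+1\le 2n$ and $N\le 5n$. $\Box$

Consequently, in any family of diagrams with unbounded recalcitrance the number of Seifert circles is unbounded. Moreover, $o(n^2)$ crossings suffice for every family with $s=o(n)$.

**Example 1.** A closed braid with $k$ strands has $k$ Seifert circles. So a closed $k$-braid of length $n$ which represents the unknot can be untangled with at most $32k(n+2k)$ crossings.

For $k=4$ the bound is $128(n+8)$. It applies to Morton's irreducible braid [M] and to the infinite family of such braids in [F]. None of these can be destabilized after a braid isotopy alone.

Theorem 2 also applies to some nontrivial knots.

**Proposition 1.** *Let $K$ be a torus knot or the figure-eight knot, and fix a diagram $D_K$ of $K$. There is a constant $C_K$ such that every diagram $D$ of $K$ is $\max(32sN,C_K)$-equivalent to $D_K$ as an unoriented diagram.*

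*Proof.* We use two known results.

A rectangular diagram of $K$ determines a Legendrian knot of type $K$ and a Legendrian knot of the mirror type. The sum of their Thurston–Bennequin numbers is minus the size of the diagram. Dynnikov and Prasolov [DP] proved that if one of the two Legendrian knots destabilizes, then the diagram can be made smaller by elementary moves.

Etnyre and Honda [EH] proved that a Legendrian torus knot or figure-eight knot destabilizes unless its Thurston–Bennequin number is maximal.

Hence $R$ can be transformed by elementary moves into a diagram $R'$ for which both Thurston–Bennequin numbers are maximal. The size of $R'$ then depends only on $K$, so there are only finitely many possibilities for $R'$. Join each of the corresponding diagrams $B(R')$ to $D_K$ by Reidemeister moves, and let $C_K$ be the largest number of crossings which occurs. The proposition follows from Theorem 2. $\Box$

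## 4 Proofs

We first construct the rectangular diagram. Then we follow the closed braids $B(R)$ along a sequence of elementary moves. The section ends with some questions.

### 4.1 The sweep

A *stage* is a diagram together with a horizontal line $y=t$, with the following properties.

- Below the line the diagram consists of rows and columns, no two of them collinear, and the columns pass over the rows. Some of the columns end on the line.
- Above the line the diagram is an arbitrary tangle $\tau$.

In the first stage the whole of $D$ lies above the line. So $\tau$ has $n$ crossings and $s$ closed Seifert curves.

There are three kinds of steps from one stage to the next. Each step begins by raising $\tau$ by one unit and prolonging the columns through the strip $t\le y\le t+1$. One new row is created in this strip, and $y=t+1$ becomes the new line. New columns are always placed at abscissae which have not been used before.

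*Opening.* This step applies if an edge of $\tau$ lies on a closed Seifert curve and borders a region which meets the line.

We push a finger of this edge through the region and into the strip, where we give it a horizontal bottom and two vertical sides. This is a planar isotopy. It creates one row, one upward column and one downward column. The closed Seifert curve becomes a Seifert arc.

*Closing.* This step applies if an edge of $\tau$ runs from an entry directly to an exit.

We replace this edge, together with the parts of its two columns above the height $t+\frac12$, by a row at that height. The row passes under all columns in between. This is a pass move, and it removes one Seifert arc.

*Absorbing.* This step applies if both incoming edges of some crossing of $\tau$ begin at entries. Let $f$ be the one which passes over, and let $e$ be the one which passes under.

By a planar isotopy we slide the crossing down along $f$ to the height $t+\frac12$. The under-strand now leaves its column, follows $e$, comes down along one side of $f$, and passes under the column of $f$. It then turns upwards at a point $q=(x',t+\frac12)$ next to this column.

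Let $\gamma$ be the part of the under-strand from the point at height $t+\frac14$ on its column to $q$. Let $\gamma'$ run from the same point horizontally to $(x',t+\frac14)$, and then vertically to $q$. The arc $\gamma$ has a single crossing, at which it passes under, and $\gamma\cup\gamma'$ is a simple closed curve. We replace $\gamma$ by $\gamma'$, drawn under all columns that it meets.

This pass move creates one row and one upward column. The crossing and its two incoming edges have disappeared from $\tau$, and its two outgoing edges now begin at neighbouring entries. Two Seifert arcs have lost their first edge. The closed Seifert curves are unchanged.

Notice that in the last two steps the two columns involved need not be neighbours. This is why a single row is enough.

**Claim.** *If $\tau$ is not empty, then one of the three steps applies.*

*Proof.* If $\tau$ has no entries, then all its Seifert curves are closed. Some edge borders the region which contains the line, so an opening applies.

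Assume that there are entries and that no closing applies. Then each edge $e$ which begins at an entry ends at a crossing. Let $f$ be the other incoming edge of this crossing. The region in the corner between $e$ and $f$ borders $e$, and therefore it meets the line. If $f$ lies on a closed Seifert curve, then an opening applies.

So we may assume that, for each entry, both Seifert curves at the first crossing after it are arcs.

Smooth all crossings of $\tau$ which involve a closed Seifert curve, and then erase the closed Seifert curves. We obtain a tangle $\tau'$ without closed Seifert curves. By our assumption the first crossing after each entry survives in $\tau'$. Thus $\tau'$ has a crossing, and the edges of $\tau'$ which begin at entries are edges of $\tau$.

By Lemma 1, $\tau'$ has no directed cycle. Hence it has a crossing at which neither incoming edge comes from a crossing. Both of these edges begin at entries, and they are edges of $\tau$. So an absorbing step applies. $\Box$

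*Proof of Theorem 1.* We apply steps as long as possible. An opening turns a closed Seifert curve into an arc, a closing removes an arc, and an absorbing step removes a crossing. So the process stops, and by the Claim it stops only when $\tau$ is empty.

There have then been exactly $s$ openings, $s$ closings and $n$ absorbing steps. The result is a rectangular diagram $R$ with $n+2s=N$ rows. Downward columns are created only by openings, one at a time. Hence $w(R)=s$.

At each stage $\tau$ has at most $s$ Seifert arcs. So at most $2s$ columns meet any horizontal line, and each row has at most $2s$ crossings. The number of rows plus the number of crossings of $\tau$ is at most $N$. Consequently, each stage has at most $2sN$ crossings. $\Box$

### 4.2 The winding number does not increase

**Lemma 4.** *If $R'$ is obtained from $R$ by an elementary move, then $w(R')\le w(R)$.*

*Proof.* By Lemma 3 we may count the forward arcs in any gap.

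A cyclic permutation of the rows rotates $B(R)$. A cyclic permutation or an exchange of columns changes only the radii of the forward arcs. So these moves preserve the winding number.

In an exchange of the rows $r,r'$, no column has both of its ends in these two rows. Hence the forward arcs change only near the gap between $r$ and $r'$, and the count in any other gap stays the same.

In a destabilization the forward arc of $c$ is deleted. One end of the forward arc of $c'$ moves from $r$ to $r'$ across the gap between them, while its other end lies in a third row. So the count in any other gap does not increase. $\Box$

### 4.3 Elementary moves as compositions of pass moves

**Lemma 5.** *Let $R$ have size at most $N$ and winding number at most $s$. Let $R'$ be obtained from $R$ by an elementary move. Then $B(R')$ is obtained from $B(R)$ by pass moves and at most one crossing-removing Reidemeister I move, through diagrams with at most $2sN$ crossings.*

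*Proof.* All diagrams below are round drawings of $R$ or $R'$ which differ from $B(R)$ or $B(R')$ by at most two flips. By Lemmas 3 and 4, each of their rows passes under at most $(s-1)+2\le 2s$ arcs. This gives the bound for the number of crossings. There are five cases.

(1) *Cyclic permutation of rows.* The diagram is rotated.

(2) *Cyclic permutation of columns.* By symmetry we may assume that the outermost column becomes the innermost one. Its arc has no crossings, because no row extends beyond it. So this arc and its two rows form a path $\gamma$ which passes under at all of its crossings.

Let $\gamma'$ go from one end of $\gamma$ radially inwards to the radius $\frac12$, then through the same interval of angles as the outermost arc, and then radially outwards to the other end of $\gamma$. The union $\gamma\cup\gamma'$ is the boundary of a polar rectangle. The pass move from $\gamma$ to $\gamma'$ gives $B(R')$.

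(3) *Exchange of rows.* The intervals of radii covered by the two rows are disjoint or nested. Call the rows $r$ and $r'$, so that the interval of $r$ is not contained in that of $r'$. Then $r'$ meets neither of the circles of the columns of $r$. After interchanging $R$ and $R'$ if necessary, we may assume that $r'$ follows $r$ counterclockwise.

Consider the polar rectangle between these two circles which extends from the ray of $r$ to a ray slightly beyond $r'$. Two of its sides form a path $\gamma$ in $B(R)$, namely the row $r$ and an initial piece of the arc which follows it. This piece has no crossings, so $\gamma$ passes under at all of its crossings. The pass move which replaces $\gamma$ by the other two sides gives $B(R')$.

(4) *Exchange of columns.* The two pairs of rays are disjoint and do not interleave. After at most two flips, the two columns are therefore drawn on disjoint intervals of angles.

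Within either interval, every row other than the two end rows crosses both circles or neither. Moreover, an end row of one column does not meet the arc of the other. So we can slide each arc to the radius of the other by a planar isotopy. Flipping the same columns back gives $B(R')$.

(5) *Destabilization.* We use the notation of Definition 2(c). After at most one flip, the column $c$ is drawn as the short arc across the gap between $r$ and $r'$. This arc and the row $r$ have no crossings. They are two sides of the empty cell bounded by the rays of $r,r'$ and the circles of $c,c'$.

If the column $c'$ crosses the row $r'$, then the boundary of this cell is a curl, which we remove by a Reidemeister I move. Otherwise the required change is a planar isotopy. In both cases the column $c'$ still runs counterclockwise, and the result is $B(R')$. $\Box$

### 4.4 Proofs of Theorems 2 and 3

*Proof of Theorem 2.* By Lemma 4, all rectangular diagrams in the sequence from $R$ to $R'$ have winding number at most $s$. They have size at most $N$. The statement about the strands and the crossings of $B(R')$ follows from Lemma 3.

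We go from $D$ to $R$ by Theorem 1. Next we regard $R$ as a round drawing and flip its $s$ downward columns one after the other. This gives $B(R)$. During these flips the upward columns are drawn as forward arcs, so at most $s$ of them cross any ray. There are only $s$ other columns. Hence each row has at most $2s$ crossings. Finally, we go from $B(R)$ to $B(R')$ by Lemma 5.

Altogether, $D$ is joined to $B(R')$ by pass moves and Reidemeister I moves through diagrams with at most $M=2sN$ crossings. Each component of $R$ contains a downward column, so the link has at most $s$ components. By Lemma 2, every pass move can be replaced by Reidemeister moves through diagrams with at most

$$13M+6s+6\le 26sN+12s\le 32sN$$

crossings. In the last inequality we have used $N\ge2$. $\Box$

*Proof of Theorem 3.* We apply Dynnikov's theorem to $R$, and then Theorem 2 to the resulting diagram $R'$.

For the trivial knot, $R'$ has size two and winding number one. So $B(R')$ has no crossings.

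For a split link, the circle of radius $i+\frac12$ is disjoint from $B(R')$ and has columns on both sides. So $B(R')$ is disconnected. $\Box$

### 4.5 Open questions

**Question 1.** Can the factor $s$ be removed from Theorem 3? Even a bound $o(n^2)$ for all diagrams would be of interest.

**Question 2.** Do linearly many crossings suffice for plats with a fixed number of bridges? Antiparallel strands can produce many Seifert circles, and Lemma 4 uses the orientation in an essential way.

**Question 3.** For a fixed number of strands, can closed braids representing the unknot require linearly many extra crossings?

**Question 4.** Can such closed braids be untangled with $O(n^2)$ Reidemeister moves? Quadratically many braid relations can be necessary already for trivial words on three strands [HKN].
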